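\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathfrak A}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Fr\'econ planes in supersimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-abelian definably simple group of SU-rank at most $3$ and of unbounded exponent is $\PSL_2$ of a definable field. For infinite measurable groups no assumption on the exponent is needed. In particular, measurable groups of dimension $2$ are soluble-by-finite.
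\end{abstract}
\maketitle

\section{Introduction}
Fr\'econ \cite{Fr} eliminated the bad groups of Morley rank $3$ by extracting a plane from a fibre of the commutator map. Poizat and Wagner \cite{PW} observed that such a plane is symmetric about each of its points, so that its two-sided stabiliser is the graph of an involutive automorphism. For them this automorphism is a contradiction. Here we use it as the start of a construction, in a supersimple theory: the involutions so obtained yield a three-dimensional geometry, then a field, and finally an isomorphism with $\PSL_2$ (Theorem~\ref{main}). This classifies the measurable simple groups of dimension at most $3$, and settles the solubility problem in dimension $2$ left open by \cite{ER,EJMR} (Corollary~\ref{measurable}).

\medskip\noindent{\em Notation.} We work in a monster model of a supersimple theory, with imaginaries, and identify a definable set with its canonical parameter. We write $\rk$ for SU-rank; finite ranks satisfy $\rk(ab/A)=\rk(a/Ab)+\rk(b/A)$. {\em Generic} means of maximal rank. A {\em copy} of $a$ over $A$ is a realisation of $\tp(a/\acl A)$ independent of $a$ over $A$. We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For subgroups, $H\lesssim K$ means that $H\cap K$ has finite index in $H$, and $H\sim K$ denotes commensurability.

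\section{Supersimple groups and line groups}
The {\em FC-centre} of a group consists of the elements whose centraliser has finite index; an {\em FC-group} is a group equal to its FC-centre. The following results can be found in \cite[Chapters 4 and 5]{Wa}. The stabiliser theorem in (2) comes from \cite{Pi}, while (3) and the assertions on division rings and Brauer groups come from \cite{PSW}.

\begin{fact}\label{facts}
Let $K$ be a group of finite rank definable over a model $M$, and $K^0$ the intersection of its $M$-definable subgroups of finite index.
\begin{enumerate}
\item In a uniformly definable family of subgroups of $K$, the finite indices are bounded. Hence commensurators and FC-centres are definable, a definable FC-group has finite derived subgroup, and a definable subgroup commensurated by $K$ is commensurable with a definable normal subgroup.
\item If $a,b\in K$ are independent over $M$ and $\rk(ab/M)\le\rk(b/M)$, then $a$ lies in an $M$-definable coset of a definable subgroup of rank at most $\rk(b/M)$.
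\item If $p,q,r$ are generic types over $M$ whose cosets modulo $K^0$ satisfy $pq=r$, there are $M$-independent $a\models p$ and $b\models q$ with $ab\models r$.
\item A type-definable group of finite rank is a subgroup of a definable group of the same rank.
\item A definable division ring is a perfect commutative field with trivial Brauer group.
\end{enumerate}
\end{fact}
We shall also apply (2) and (3) to cosets of $K$, after translating by points of $M$.

\begin{lemma}\label{coset}
Let $a\in K$ be generic over $M$, let $H$ be a definable subgroup of finite index, and let $B$ be a small set. Then $\tp(a/M)$ has a realisation in $Ha$ which is generic over $B$.
\end{lemma}
\begin{proof}
We may assume that $H$ is normal and that $B$ is a model containing $M,a,H$. Take $a_1\equiv_Ma$ generic over $B$, and $s\in K^0\cap Haa_1^{-1}$ generic over $B$. By Fact~\ref{facts}(3) there is $a_2\equiv_Ma$, independent of $s$ over $M$, with $sa_2\equiv_Ma$. The independence theorem gives a realisation $a_3$ of $\tp(a_1/B)\cup\tp(a_2/Ms)$ generic over $Bs$. Then $sa_3$ is as required.
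\end{proof}

\begin{lemma}\label{progression}
Let $A$ be an FC-group of rank $1$ definable over a model $M$, and $a\in A$ generic. There is a copy $b$ of $a$ over $M$ with $ab^{-1}a\equiv_Ma$.
\end{lemma}
\begin{proof}
The statement is invariant under translation by points of $M$, so we may replace $A$ by any $M$-definable subgroup of finite index. Thus we assume that the finite group $A'$ is central. If the centre is infinite, we may take $A$ abelian. Otherwise $A$ has finite exponent, because its $|A'|$-th powers are central. Being nilpotent, it may then be taken to be an $\ell$-group for a prime $\ell$. If $\ell$ is odd, Baer's sum $a+b=ab[b,a]^{1/2}$ is a definable abelian group law for which $ab^{-1}a=2a-b$, and we are back in the abelian case. If $\ell=2$, the elements whose square is central form an infinite subgroup, to which we pass.

So either $A$ has finitely many squares, or it is abelian and squaring has finite kernel. In the first case take $b\in C_A(a)$ by Lemma~\ref{coset}. Then $a^2=b^2$, so $ab^{-1}a=b$. In the second case $a^2$ is generic, and Fact~\ref{facts}(3) gives independent $b,c\equiv_Ma$ with $bc=a^2$. Then $b$ is independent of $a^2$, hence of $a$, and $ab^{-1}a=c$.
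\end{proof}

\begin{lemma}\label{inverted}
Suppose that $s$ normalises $K$ and acts definably on it, and that the involutions of the coset $Ks$ form a set of rank $\rk K$. Then the FC-centre of $K$ has finite index.
\end{lemma}
\begin{proof}
Work over a model. Let $i,j$ be independent generic involutions in $Ks$, and $w=ij$. Then $w$ is generic in $K$, and $i$ is generic over $w$. If $i'$ is a copy of $i$ over $w$, then $ii'$ is generic over $w$ and commutes with it. So the FC-centre contains $w$.
\end{proof}

From now until Theorem~\ref{main}, $G$ is an infinite non-abelian $\emptyset$-definable group of rank $n\le3$ which is {\em definably simple}: it has no proper non-trivial definable normal subgroup. We assume:
\begin{itemize}
\item[(R)] either $G$ has unbounded exponent, or every infinite definable subgroup of $G$ has an infinite abelian subgroup.
\end{itemize}
Proper definable subgroups of $G$ have infinite index, so $G=G^0$. By Fact~\ref{facts}(1), the infinite ones have proper commensurators.

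Let $\Aut$ be the group of definable automorphisms of $G$, in which we identify $G$ with the inner automorphisms. Each coset of $G$ in $\Aut$ is a definable set. For $\gamma\in\Aut$ put $C(\gamma)=C_G(\gamma)$; the {\em class} of $\gamma$ is $\gamma^G$. A {\em proper coset} is a coset in $\Aut$ of a proper definable subgroup of $G$.

\begin{lemma}\label{escape}
Let $H<G$ be proper and definable, let $\gamma,\delta\in\Aut$ with $\gamma\ne1$, and let $A\le G$ be infinite and definable. Let $u\in G$ be generic over these data.
\begin{enumerate}
\item $\gamma^u\notin H\delta$.
\item If $\gamma$ normalises $H$, then $C(\gamma)\lesssim H$ when $\rk H=n-1$, and $H\lesssim C(\gamma)$ when $\rk C(\gamma)=n-1$.
\item $A^u\not\lesssim H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise choose a proper coset $H\delta$ of least rank such that $Y=\{w\in G:\gamma^w\in H\delta\}$ has rank $n$. By Fact~\ref{facts}(3) there is a generic $v$ such that $Y\cap Yv$ has rank $n$. For $w$ in this set, $\gamma^w$ lies in $H\delta\cap(H\delta)^v$, which is a coset of $H\cap H^v$. By minimality $v$ commensurates $H$. So $G$ commensurates $H$, and $H$ is finite. Then $Y$ is a finite union of cosets of $C(\gamma)$, which forces $\gamma=1$.

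(2) For $w\in C(\gamma)H$ we have $\gamma^w\in H\gamma$. By (1),
$$\rk C(\gamma)+\rk H-\rk(C(\gamma)\cap H)\le n-1.$$

(3) Otherwise take $a$ generic in $A\cap H^{u^{-1}}$ over $u$. It is independent of $u$, and $a^u\in H$ contradicts (1).
\end{proof}

\begin{lemma}\label{centraliser}
Let $A\le G$ be an infinite definable FC-group, and $\delta\in\Aut$ with $A\lesssim C(\delta)$. If $\gamma$ is generic in $A\delta$, then $\rk C(\gamma)=1$.
\end{lemma}
\begin{proof}
Work over a model defining $A\delta$. We have $A\lesssim C(\gamma)<G$, so we need only exclude $n=3$ and $\rk C(\gamma)=2$. By Lemma~\ref{coset}, $\gamma$ has a copy $\gamma'\in C_A(\gamma)\gamma$. It commutes with $\gamma$, so $C(\gamma')\sim C(\gamma)$ by Lemma~\ref{escape}(2). Their common commensurator $N$ is therefore defined over the model, and it has rank $2$.

Let $u\in G$ be generic over $\gamma$, and let $b$ be generic in $C(\gamma)\cap N^u$ over $\gamma,u$. This group has finite index in the infinite group $N\cap N^u$, so $b\ne1$ and $\gamma$ is generic in $A\delta$ over $u,b$. As $b$ commutes with $\gamma$, we get $A\lesssim C(b)$. But $C(b)\lesssim N^u$ by Lemma~\ref{escape}(2), which contradicts Lemma~\ref{escape}(3).
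\end{proof}

\begin{definition}
For a definable $Z\le G$ put $\widehat Z=\{\gamma\in\Aut:Z\lesssim C(\gamma)\}$. We call $Z$ a {\em line group} if it is infinite and $\widehat Z\cap G=Z$.
\end{definition}
Line groups are FC-groups, and commensurable line groups are equal. Consequently $\widehat Z$ normalises $Z$, and $\widehat Z\cap G\gamma=Z\gamma$ for $\gamma\in\widehat Z$.

\begin{lemma}\label{line}
Every infinite definable FC-subgroup of $G$ has rank $1$ and is commensurable with a line group. If $Z$ is a line group and $\gamma\in\widehat Z$ is not algebraic over $Z\gamma$, then $C(\gamma)\sim Z$; in particular $Z\in\dcl(\gamma)$.
\end{lemma}
\begin{proof}
Let $A$ be such a subgroup. Lemma~\ref{centraliser} gives $\rk A=1$. The group $Z=\widehat A\cap G$ is definable by Fact~\ref{facts}(1). Take $b$ generic in $Z$, and $a$ generic in $C_A(b)$ over $b$. They are independent, so $\rk Z\le\rk C(a)=1$. Hence $Z\sim A$, and $Z$ is a line group. The last assertion is Lemma~\ref{centraliser} again.
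\end{proof}

An infinite abelian subgroup $B$ of a definable group $L\le G$ lies in a definable FC-subgroup of $L$. Indeed, choose a finite subset of $B$ whose centraliser in $L$ has least rank, and take the FC-centre of this centraliser. So (R) provides line groups, and $n\ge2$.

\begin{lemma}\label{start}
There is a line group $Z_0$ whose normaliser in $G$ has rank $1$. If $G$ has unbounded exponent, $Z_0$ can be chosen of unbounded exponent.
\end{lemma}
\begin{proof}
Take a line group $Z$, starting from an element of infinite order if there is one. We may suppose that $N=N_G(Z)$ has rank $2$, so that $n=3$. For generic $u$, Lemma~\ref{escape}(3) shows that $L=N\cap N^u$ has rank $1$ and that $L\cap Z$ is finite. So $LZ$ has finite index in $N$.

Suppose that $Z$ has unbounded exponent. Since $Z'$ is finite, so has the centre $A$ of $Z$. A generic $a\in A$ has infinite order, and each $a^{2^j}$ is generic, hence has an infinite $N$-orbit. A set of rank $1$ carries only finitely many infinite orbits. So there are $b\in A$ of infinite order, $v\in N$ and $m>1$ with $b^v=b^m$. Then $v$ has infinite order modulo $Z$, and therefore $L$ has an element of infinite order.

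In both cases of (R) we thus obtain a line group $Z_0\sim L$ of the required exponent. If $N_G(Z_0)$ had rank $2$, it would be incommensurable with some $H\in\{N,N^u\}$. Then $N_G(Z_0)H$ would have rank $3$, with $Z_0^w\lesssim H$ for all $w$ in it, contrary to Lemma~\ref{escape}(3).
\end{proof}

We add to the language a model over which $Z_0$ is defined. Let $\Gamma$ be the union of the $\emptyset$-definable cosets of $G$ in $\Aut$. It is a group, and its elements have rank at most $n$. A line group $Z$ has rank at most $n-1$ as an imaginary element, since its generic elements determine it. From now on $\rk(Z/B)$ always refers to this imaginary element. Generic conjugates of $Z_0$ attain the bound.

\begin{definition}
An element $x\in\Gamma$ is {\em regular} if it has rank $n$ and $C(x)$ is commensurable with a line group, which is then denoted by $Z_x$.
\end{definition}
By Lemma~\ref{line}, the regular elements are exactly the elements of $(\Gamma\cap\widehat Z)\setminus\acl(Z)$, for line groups $Z$ with $\rk(Z/\emptyset)=n-1$. In particular $G$ has regular elements.

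\medskip
In finite Morley rank, Cherlin \cite{Ch} reduced the simple groups of rank at most $3$ to $\PSL_2$ and the bad groups. Nesin \cite{Ne} showed that the latter have no involutions, and Fr\'econ \cite{Fr} that they do not exist. Supersimple groups have many generic types, and much less was known about them. Elwes and Ryten \cite{ER} proved that unimodular groups of rank $1$ are finite-by-abelian-by-finite, and that asymptotic groups of dimension $2$ are soluble-by-finite. Elwes, Jaligot, Macpherson and Ryten \cite{EJMR} treated pseudofinite groups of rank $2$, with only partial results for unimodular groups, and so for measurable ones. For pseudofinite groups with a more general dimension, Wagner \cite{Wa2} dealt with dimension $2$, and Karhum\"aki and Wagner \cite{KW} identified $\PSL_2$ in dimension $3$ without the classification of finite simple groups. The complete results in dimensions $2$ and $3$ thus assumed either stability or approximation by finite groups. We use neither.

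\section{Planes}
\begin{definition}
An automorphism $\gamma\in\Aut\setminus\widehat Z$ {\em reverses} the line group $Z$ if it normalises $Z$ and inverts a subgroup of finite index of $Z/Z'$. We denote by $I$ the set of involutions $\tau\in\Aut$ with $\rk C(\tau)=1$.
\end{definition}
Since $Z'$ is finite, an automorphism normalising $Z$ lies in $\widehat Z$ if and only if it centralises a subgroup of finite index of $Z/Z'$. So the automorphisms reversing $Z$, if there are any, form a coset of $\widehat Z$. Any $\gamma\notin\widehat Z$ which inverts infinitely many elements of $Z$ reverses it. An involution which reverses a line group belongs to $I$: its centraliser is infinite by Lemma~\ref{inverted}, and does not have rank $n-1$ by Lemma~\ref{escape}(2).

The next proposition carries the argument of \cite[Section 3]{PW} over to a single complete type. For the role of the symmetries $z\mapsto xz^{-1}x$, see also \cite{Po}.

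\begin{proposition}\label{plane}
Let $M$ be a model, $x\in\Gamma$ and $Z$ a line group, with $x\notin\acl(M,Zx)$ and $Z\notin\acl(Mx)$. Then $\rk(x/M)\ge2$.

Suppose moreover that $n=3$, that $\rk(x/M)=2$, and that $x$ lies in no $M$-definable proper coset. Then there is an $M$-definable $k\in\Aut$ such that $xk^{-1}$ is an involution reversing $Z$.
\end{proposition}
\begin{proof}
Choose a model $M_1\supseteq M$ defining $Zx$, with $x\notin M_1$. By Lemma~\ref{progression} there is a copy $x'=cx$ of $x$ over $M_1$ such that $x''=x{x'}^{-1}x$ also realises $\tp(x/M_1)$. Here $c\in Z$ is not algebraic over $M_1x$, so $Z\in\dcl(c)$ and
$$\rk(x/M)\ge\rk(x'/Mx)=\rk(Z/Mx)+1\ge2.$$

Under the further hypotheses, $x$ and $x'$ are independent over $M$. Take $u\in G$ generic over $Mxx'$, and put $a=(x,x^{-1})$ and $b=(u,x'u)$ in $\Gamma\times\Gamma$. They are independent over $M$, and $\rk(b/M)=5$. The coordinates of $ab$ satisfy
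$$(xu)(x^{-1}x'u)^{-1}=x'',$$
so $\rk(ab/M)\le5$. By Fact~\ref{facts}(2), $a$ lies in an $M$-definable left coset of a proper definable subgroup $S$ of $G\times G$. Thus
$$(x_1^{-1}x_2,\ x_1x_2^{-1})\in S\qquad\text{for all }x_1,x_2\equiv_Mx.$$
Both projections of $S$ are onto, as $x$ lies in no $M$-definable proper coset. The intersections of $S$ with the two factors are therefore normal in them, hence trivial. So $S$ is the graph of an $M$-definable automorphism $w\mapsto kwk^{-1}$.

Put $\tau=xk^{-1}$ and $\tau_i=x_ik^{-1}$. The displayed relation reads $\tau_1^{-1}\tau_2=\tau_1\tau_2^{-1}$, that is, $\tau_1^2=\tau_2^2$. Hence $\tau^2$ is $M$-definable. As $x$ lies in an $M$-definable coset of $C(\tau^2)$, we get $\tau^2=1$. Likewise $(c\tau)^2=1$. So $\tau$ inverts $c$, and with it infinitely many elements of $Z$. Finally $\tau\notin\widehat Z$, for otherwise Lemma~\ref{line} would give $Z\in\dcl(\tau)\subseteq\dcl(Mx)$.
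\end{proof}

\section{Commutators}
As in \cite{Fr}, the planes come from the identities $[cx,y]=[x,y]$ for $c\in C(y)$ and $[x,cy]=[x,y]$ for $c\in C(x)$. In \cite{PW} the commutator is shown to be large by using the absence of involutions and the uniqueness of the generic type. We need a different reason.

\begin{lemma}\label{commutator}
If $x,y$ are independent and regular, and $g=[x,y]$, then $x\in\acl(g,Z_x)$ and $y\in\acl(g,Z_y)$.
\end{lemma}
\begin{proof}
The element $xg=x^y$ is generic over $x$ in an $x$-definable class $\kappa$ of rank $n-1$. Suppose $x\notin\acl(g,Z_x)$, and let $x_1$ be a copy of $x$ over $g,Z_x$. Then $x,x_1,g$ are independent over $Z_x$, so $\rk(g/xx_1)=\rk(g/x)=n-1$. Now $x_1g$ lies in an $x_1$-definable class $\kappa_1$ of rank $n-1$. With $a=x_1x^{-1}\in G\setminus\{1\}$, it follows that $a\kappa\cap\kappa_1$ has rank $n-1$.

By conjugation the same holds for $a^u$, where $u\in G$ is generic over a model $M$ containing $x,x_1$. Take $b\in\kappa$ generic over $Mu$ with $a^ub\in\kappa_1$. Fact~\ref{facts}(2) puts $a^u$ in an $M$-definable proper coset, contrary to Lemma~\ref{escape}(1). The second assertion follows because $[y,x]=g^{-1}$.
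\end{proof}

Call a regular element $y$ {\em safe} if it is inverted by every element of $I$ which reverses $Z_y$.

\begin{proposition}\label{involution}
We have $n=3$. Let $x,y$ be independent and regular, and $g=[x,y]$.
\begin{enumerate}
\item $\rk(g)=3$, and $x$ lies in no proper coset algebraic over $g$.
\item Some $\tau\in I\setminus\acl(Z_y)$ of rank at least $2$ reverses $Z_y$.
\item If $y$ is safe, some $\sigma\in I$ inverts $x$ and $y$ and reverses $Z_x$ and $Z_y$; moreover $\sigma x,\sigma y\in I$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{commutator}, $\rk(g,Z_x/\emptyset)=\rk(g,x)=2n-1$. Hence
$$\rk(g)=n,\qquad\rk(x/g)=\rk(Z_x/g)=n-1,\qquad\rk(y/gx)=1,$$
and the same holds with $x$ and $y$ exchanged. Let $M\ni g$ be a model independent of $x,y$ over $g$.

The solutions in $Gx$ of $[x',y]=g$ form the coset $C(y)x$. So $Z_yx\in\acl(gy)$, and $x\notin\acl(M,Z_yx)$. Also $Z_y\notin\acl(Mx)$, since $y\in\acl(g,Z_y)$. Proposition~\ref{plane} gives $n-1\ge2$, so $n=3$.

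If $x$ lay in an $M$-definable coset $H\delta$, then $H\cap Z_y$ would be infinite. A generic element of this intersection has rank $\rk(Z_y/M)+1=3$ over $M$, so $H=G$. This proves (1). By Proposition~\ref{plane} and symmetry, there are $M$-definable $k,l\in\Aut$ such that $\tau=xk^{-1}$ and $\rho=yl^{-1}$ are involutions reversing $Z_y$ and $Z_x$ respectively. This gives (2).

Suppose that $y$ is safe. Then $\sigma=\tau y^{-1}=y\tau$ has square $1$. Let $y'=cy$ be a copy of $y$ over $Mx$. Then $c\in C(x)\cap Z_x$ is not algebraic over $Mxy$, so $\rk(c/M)=3$. Both $\tau{y'}^{-1}=\sigma c^{-1}$ and $y'l^{-1}=c\rho$ have square $1$, so $\sigma$ and $\rho$ invert $c$. Hence $c$ commutes with $\sigma\rho=xk^{-1}l^{-1}$, and therefore with $k^{-1}l^{-1}$. This $M$-definable automorphism fixes a generic element, so it is trivial. Thus $\sigma=x\rho=y\tau$, and (3) follows.
\end{proof}

\begin{lemma}\label{trivial}
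Let $M$ be a model and $Z_1,Z_2$ line groups with $\rk(Z_1,Z_2/M)=4$. If $\gamma\in\widehat Z_1\cap\widehat Z_2$ and $G\gamma$ is $M$-definable, then $\gamma=1$.
\end{lemma}
\begin{proof}
As $Z_1\ne Z_2$, the rank of $C(\gamma)$ is at least $2$. By Lemma~\ref{line}, $\gamma$ is algebraic over both $MZ_1$ and $MZ_2$, so $\gamma\in M$. But $\gamma$ fixes a generic element of $Z_1$, which has rank $3$ over $M$.
\end{proof}

\begin{lemma}\label{classes}
Every class contained in $I$ is $\emptyset$-definable, and has an element which inverts two independent regular elements of $G$. If $s,t\in I$ are independent and of rank $2$, then $st$ is regular.
\end{lemma}
\begin{proof}
First let $s,t\in I$ be independent and generic in their classes, over a model $M$ defining these classes. Put $x=st$. The elements of $Gs$ inverting $x$ form the $Mx$-definable coset $C(x)s$. By Lemma~\ref{escape}(1), $\rk(s/Mx)\le1$. Hence $\rk(x/M)=3$ and $\rk(s/Mx)=1$, so $C(x)$ is infinite.

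Suppose that $C(x)$ has rank $2$, and let $b$ be generic in it over $Mx$. Then $\rk(x/Mb)\ge2$, so $C(b)$ has rank $2$, and $C(b)\sim C(x)$ by Lemma~\ref{escape}(2). The FC-centre of $C(x)$ then has rank $2$, contrary to Lemma~\ref{line}. So $C(x)$ has rank $1$. By Lemmas~\ref{inverted} and~\ref{line}, it is commensurable with a line group $Z$.

If $s'$ is a copy of $s$ over $Mx$, then $s$ inverts $s's\in Z$; so it inverts infinitely many elements of $Z$. If $s\in\widehat Z$, then $Z\sim C(s)$ and $\rk(x/Ms)\le1$, which is false. So $s$ reverses $Z$.

Now fix a class in $I$ and a model $M$ defining it. Take $s,t,t'$ independent and generic in this class over $M$, and put $x=st$ and $y=st'$. These elements of $G$ are regular, and independent over $Ms$. We have $Z_x\ne Z_y$, as otherwise $Z_x\in\acl(Ms)$ and $\rk(x/Ms)\le1$. So $C(x)\cap C(y)$ is finite, $s\in\acl(Mxy)$, and $\rk(xy/M)=6$.

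Let $e$ be the coset $Gs$, and $(e',s')$ a copy of $(e,s)$ over $xy$. Then $xy$ is independent of $ee'$, and $ss'\in\widehat Z_x\cap\widehat Z_y$. Lemma~\ref{trivial} gives $s=s'$. Thus $e$ is algebraic over $xy$ and independent of $xy$, so it is $\emptyset$-definable. By Lemma~\ref{inverted} its involutions form a set of rank at most $2$, so each of its classes of involutions of rank $2$ is $\emptyset$-definable. The last assertion now follows from the first two paragraphs.
\end{proof}

\begin{lemma}\label{safe}
The centre of $Z_0$ is infinite, and $G$ has a safe element.
\end{lemma}
\begin{proof}
Suppose the centre is finite. Then $Z_0$ has finite exponent and no abelian subgroup of finite index. By the choice of $Z_0$, the second alternative of (R) holds. Let $Z$ be a generic conjugate of $Z_0$. The group $C_Z(Z')$ is nilpotent of class $2$, and has a Sylow $\ell$-subgroup $P$ of finite index for some prime $\ell$.

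By Proposition~\ref{involution}(2) and Lemma~\ref{classes}, some $\tau\in I\setminus\acl(Z)$, generic in its class, reverses $Z$. Then $\ell\ne2$, since otherwise $Z/Z'$ has a subgroup of finite index and exponent $2$, and $\tau\in\widehat Z$. Choose non-commuting $a,b\in P$ which $\tau$ inverts modulo $Z'$. Then $z=[a,b]$ has odd order and is fixed by $\tau$. It is algebraic over $Z$, and is a generic conjugate of an element of the finite group $Z_0'$. So $1\le\rk(z)\le2$, and $z$ lies in no $\emptyset$-definable proper coset.

By (R) there is a line group $B\sim C(\tau)$. It is normalised by $z$, and $Bz\in\acl(\tau)$. It is a generic conjugate of a $\emptyset$-definable line group, so by Lemma~\ref{escape}(1) no non-trivial $\emptyset$-definable automorphism normalises it. In particular $B$ is not $\emptyset$-definable.

Let $\tau'$ be a copy of $\tau$ over $Z$. Then $\tau\tau'\in Z$ determines $Z$, so $\rk(\tau,\tau')=4$. Thus $\tau$ and $\tau'$ are independent, whence $\acl(\tau)\cap\acl(Z)=\acl(\emptyset)$. It follows that $z\notin\acl(Bz)$ and $B\notin\acl(z)$. Proposition~\ref{plane} now gives a $\emptyset$-definable $k$ such that $zk^{-1}$ is an involution normalising $B$. Then $k$ normalises $B$, so $k=1$ and $z$ is an involution. This is a contradiction.

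So the centre $A$ of $Z_0$ is infinite. Let $a$ be generic in $A^0$. If $\tau\in I$ reverses $Z_0$, the coset $Z_0\tau$ is $\emptyset$-definable by Lemma~\ref{classes}. All its elements act in the same way on $A$, and invert a subgroup of finite index. This subgroup is $\emptyset$-definable, so it contains $a$. Hence a generic conjugate of $a$ is safe.
\end{proof}

Let $\Delta$ be the union of the cosets of $G$ which contain a regular element.

\begin{proposition}\label{tori}
The set $\Delta$ is a definable group in which $G$ has finite index, and its generic elements are regular. The set $I$ is definable of rank $2$, and lies in a single coset $\Omega$ of $\Delta$. Moreover:
\begin{enumerate}
\item For generic $x\in\Delta$, the group $T_x=C_\Delta(x)$ is abelian and equals $\Gamma\cap\widehat Z_x$. The elements of $I$ inverting $x$ invert $T_x$, and form a coset $L(T_x)$ of $T_x$.
\item For independent generic $x,y\in\Delta$, we have $T_x\cap T_y=1$, and $L(T_x)\cap L(T_y)$ has exactly one element.
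\end{enumerate}
\end{proposition}
\begin{proof}
Let $x$ be regular, $T=\Gamma\cap\widehat Z_x$, and $y$ safe and independent of $x$. Each $z\in T\setminus\acl(Z_x,y)$ is regular and independent of $y$. So it is inverted by some $\sigma\in I$ reversing $Z_x$ and $Z_y$. By Lemma~\ref{trivial}, $\sigma$ does not depend on $z$. Given $t\in T$, take $z\in Z_x\cap C(t)$ generic over $Z_x,y,t$. Then $\sigma$ inverts $z$ and $tz$, hence $t$. So $T$ is abelian, and the elements of $\Gamma$ reversing $Z_x$ form the set $\sigma T\subseteq I$ and all invert $T$. In particular every regular element is safe.

Now let $x,y$ be any independent regular elements, and $\sigma$ as in Proposition~\ref{involution}(3). The elements $\sigma,\sigma x,\sigma y$ of $I$ have total rank $6$, so they are independent and of rank $2$. By Lemma~\ref{classes}, $x^{-1}y=(\sigma x)(\sigma y)$ is regular. As inverses of regular elements are regular, $\Delta$ is a group, and by Fact~\ref{facts}(3) all its generic elements are regular. It contains $T$, since each coset of $Z_x$ in $T$ has regular elements. By Lemma~\ref{classes} it contains all products of two elements of $I$.

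Next let $c\in C_\Delta(x)$, and take $y\in G$ generic over $x,c$. Let $\sigma$ and $\sigma_1$ be the involutions attached to $(x,y)$ and $(x,cy)$. Put $h=\sigma xy$ and $h_1=\sigma_1xcy$. Then
$$h^2=[x,y]=[x,cy]=h_1^2.$$
This commutator $g$ has rank $3$, so $h,h_1\in\acl(g)$. The element $h_1h^{-1}=\sigma_1c\sigma$ commutes with $x$, so it is trivial by Proposition~\ref{involution}(1). Hence $c=\sigma_1\sigma\in T$. This proves (1). Assertion (2) follows from Proposition~\ref{involution}(3) and Lemma~\ref{trivial}.

Finally, the generic pairs of $G^2$ form a type-definable set, and each of them is inverted by a unique element of $I$. By compactness these elements lie in finitely many classes, and by Lemma~\ref{classes} there is no other class in $I$. Every regular element is a product of two elements of $I$, so $\Delta/G$ is finite.
\end{proof}

\section{Parallels}
Taking the translates of a set of involutions as planes is a classical device \cite{Ba}; for geometries of involutions in finite Morley rank, see \cite{Ne,DW}. In our geometry only generic incidences are guaranteed, and we shall need no others.

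\begin{definition}
A {\em torus} is a group $T_x$ with $x\in\Delta$ generic. A {\em point} is an element of $\Omega$, a {\em line} is a set $aT$ with $a\in\Omega$ and $T$ a torus, and a {\em plane} is a set $hI$ with $h\in\Delta$. A tuple of points is {\em free} if its entries are independent and generic.
\end{definition}
A torus $T$ satisfies $\rk(T/\emptyset)=2$, and every $t\in T\setminus\acl(T)$ is generic, with $T_t=T$. Distinct lines have finite intersection, and lines with independent tori share at most one point.

If $x=a^{-1}b$ is generic, the points $a,b$ lie on a unique line $(ab)=aT_x$, and {\em a plane containing $a$ and $b$ contains $(ab)$}. Indeed, if $\rho=h^{-1}a$ and $\rho x$ belong to $I$, then $\rho$ inverts $x$, so $h^{-1}(ab)=L(T_x)\subseteq I$. We regard $I$ as the plane at infinity.

\begin{lemma}\label{direction}
Let $a$ be a generic point. If $T$ is a torus independent of $a$, then $aT$ meets $I$ in exactly one point $d$; moreover $\rk(d/a)=2$ and $aT=(ad)$. Conversely, if $d\in I$ and $\rk(d/a)=2$, the torus of $(ad)$ is independent of $a$.
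\end{lemma}
\begin{proof}
Choose $\rho\in L(T)$ independent of $a$ over $T$. Then $y=a\rho\in\Delta$ is generic over $T$, and $aT=yL(T)$. For $\sigma\in L(T)$ we have $y\sigma\in I$ if and only if $\sigma\in L(T_y)$. So $d$ exists and is unique. As $\rk(d)\le2$, the element $a^{-1}d$ is not algebraic over $T$. It therefore determines $T$, and $\rk(d/a)=2$.

Conversely, let $T$ be the torus of $(ad)$. If $\rk(T/a)<2$, then $d\notin\acl(a,T)$. For a copy $d'$ of $d$ over $a,T$ we then have $aT=(dd')\subseteq I$, although $a\notin I$.
\end{proof}

For a free pair $(a,b)$, the point of $(ab)\cap I$ is its {\em direction} $d(a,b)=d(b,a)$. In a free triple $(a,b,c)$ the tori of $(ac)$ and $(bc)$ are independent. So $c$ is the only common point of the line through $a$ and $d(a,c)$ and the line through $b$ and $d(b,c)$. We call this {\em uniqueness of the third vertex}.

\begin{lemma}\label{horizon}
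A free triple lies in a plane whose intersection with $I$ is the line through any two of its three directions; call this line its {\em horizon}. If $(a,b,c,w)$ is free, the horizons of $(a,c,w)$ and $(b,c,w)$ meet only in $d(c,w)$.
\end{lemma}
\begin{proof}
For a free triple $(a,b,c)$, take $\sigma\in L(T_{a^{-1}b})\cap L(T_{a^{-1}c})$ and $h=a\sigma$. Then $a,b,c\in hI$. As $\rk(abc/h)\le6$, the element $h$ is generic, and $hI\cap I=L(T_h)$. This line contains the three directions. Any two of them are independent and of rank $2$, so they determine the line.

Let $hI$ and $h'I$ be the planes so attached to $(a,c,w)$ and $(b,c,w)$. Then $h\ne h'$, as $b\notin hI$. For $p\in hI\cap h'I$ the involution $h^{-1}p$ inverts $h^{-1}h'$, so $hI\cap h'I$ has rank at most $1$ by Lemma~\ref{escape}(1). Hence
$$12=\rk(abcw)\le\rk(h,h')+2+2+1+1.$$
So $h$ and $h'$ are independent, and Proposition~\ref{tori}(2) applies.
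\end{proof}

\begin{lemma}\label{dilatation}
Let $(a,b)$ and $(a',b')$ be free pairs with the same direction. For each $c$ generic over these four points there is a unique $c'$ such that $(a',b',c')$ is free, $d(a',c')=d(a,c)$ and $d(b',c')=d(b,c)$. The map $c\mapsto c'$ is uniformly definable, and permutes the points generic over $a,b,a',b'$. If $c,w$ are independent and generic over $a,b,a',b'$, then $d(c',w')=d(c,w)$.
\end{lemma}
\begin{proof}
Put $d=d(a,b)$, $e=d(a,c)$ and $f=d(b,c)$. Over the four given points, $e$ and $f$ each have rank $2$, and together they determine $c$. So $\rk(a'b'ef)=9$. The tori of $(a'd)$ and $(a'e)$ are independent, so as above some plane $hI$ contains both lines. It contains $b'$ and the horizon $(de)$, hence $f$, hence $(b'f)$.

Let $T_1,T_2$ be the tori of $(a'e)$ and $(b'f)$. These lines are $hL(T_1)$ and $hL(T_2)$, and they determine $e$ and $f$ by Lemma~\ref{direction}. Therefore
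$$9\le\rk(h,T_1,T_2,a',b'/\emptyset)\le3+\rk(T_1,T_2/\emptyset)+1+1\le9.$$
So $T_1,T_2$ are independent, the two lines meet in a unique point $c'\in\dcl(h,T_1,T_2)$, and neither $a'$ nor $b'$ is algebraic over $h,T_1,T_2$. It follows that ${a'}^{-1}c'$ determines $T_1$ and ${b'}^{-1}c'$ determines $T_2$. Thus $(a',b',c')$ determines $e,f$, and is free.

The construction is uniformly definable because $T_x=C_\Delta(x)$. Over the four points $c$ and $c'$ are interdefinable, and exchanging the two pairs gives the inverse map. Finally, $(a,c,w)$ and $(a',c',w')$ have the same horizon, as do $(b,c,w)$ and $(b',c',w')$. Lemma~\ref{horizon} gives the last assertion.
\end{proof}

Let $(a,b,c)$ be free. Applying the lemma to the pairs $(a,c)$ and $(c,a)$ and the point $b$, we obtain a point $w$ with
$$d(a,w)=d(b,c),\qquad d(c,w)=d(b,a).$$
We denote it by $[a,b,c]=[c,b,a]$. Each of $a,b,c,w$ lies on two distinct lines determined by the other three. So any three of them are free, and each is obtained from the other three by the same construction.

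\begin{lemma}\label{parallelogram}
If $(a,b,c,u)$ is free, then $[[b,a,c],c,u]=[b,a,u]$.
\end{lemma}
\begin{proof}
Put $c'=[b,a,c]$, $u'=[b,a,u]$ and $d=d(a,b)$. Then $d(c,c')=d(u,u')=d$. By uniqueness of the third vertex, it suffices to prove $d(c',u')=d(c,u)$.

The free triples $(b,c',u')$ and $(a,c,u)$ share two directions, so $d(c',u')$ lies on the horizon of $(a,c,u)$. The plane of $(c',c,u)$ contains $u$ and $d$, hence $u'$. So $d(c',u')$ lies on the horizon of $(c',c,u)$ as well. Since $(a,c',c,u)$ is free, Lemma~\ref{horizon} applies.
\end{proof}

\section{The field}
Fix a generic point $o$ and a model containing it. In the next two lemmas and in the theorem, genericity and independence are over this model. For independent generic points put $a+b=[a,o,b]$.

We use the group chunk theorem \cite[Theorem 4.7.1]{Wa}. It concerns a type-definable operation on independent pairs from a type-definable set. If each product is independent of either factor, the operation is associative on independent triples, and independent elements can be divided on either side, then the set is identified with the set of generic elements of a hyperdefinable group, compatibly with the operation. Recall also that ``$x$ is generic over $y$'' is a type-definable condition on $(x,y)$.

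\begin{lemma}\label{vector}
The generic points are the generic elements of a definable abelian group $V$ of rank $3$ whose law extends $+$. Put $\partial v=d(o,v)$. For independent generic $x,y,z$ we have $[x,y,z]=x-y+z$ and $d(x,y)=\partial(y-x)$.
\end{lemma}
\begin{proof}
The operation is commutative, and $a+b$ is independent of each of $a$ and $b$. The equation $a+b=c$ is solved by $b=[o,a,c]$. Lemma~\ref{parallelogram} gives $[a+b,b,u]=a+u$. In particular $a+(b+c)=[a+b,b,b+c]$, which is symmetric in $a$ and $c$; this is associativity. We obtain a hyperdefinable abelian group $V$, and the two formulas follow from $[a+b,b,u]=a+u$ and $d(b,a+b)=d(o,a)$.

Every element of $V$ is a sum of two generic elements. We have $a+b=a'+b'$ if and only if $a+(b+x)=a'+(b'+x)$ for some, or equivalently every, $x$ generic over $a,b,a',b'$. This relation and its negation are both type-definable, so $V$ is a type-definable group of imaginaries. It lies in a definable group $V_1$ of rank $3$.

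By compactness, the identification of generic points with elements of $V$ extends to a definable injection of a definable subset of $\Omega$ into $V_1$. The elements of rank $3$ of its image $X$ are exactly the generic elements of $V$. So $v\in V_1$ is outside $V$ if and only if $v+x\notin X$ for some $x\in V$ generic over $v$. Thus $V_1\setminus V$ is type-definable, and $V$ is definable.
\end{proof}

A definable map $\varphi$ which is additive on independent generic pairs extends uniquely to a definable endomorphism of $V$, namely $v\mapsto\varphi(v+x)-\varphi(x)$ with $x$ generic. Following Artin's construction of the field of an affine plane \cite{Ar}, let $\Lambda$ be the set of definable endomorphisms $\varphi$ such that, for all $v$ generic over some small set $B$ defining $\varphi$, the element $\varphi v$ is generic over $B$ and $\partial(\varphi v)=\partial v$.

\begin{lemma}\label{field}
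$F=\Lambda\cup\{0\}$ is a definable field of rank $1$, and $V$ is a definable $F$-vector space of dimension $3$.
\end{lemma}
\begin{proof}
For generic $a,a'$ with $\partial a=\partial a'$, let $\lambda_{a,a'}$ be the map of Lemma~\ref{dilatation} for the pairs $(o,a)$ and $(o,a')$. It preserves $\partial$ and the directions of generic pairs. By uniqueness of the third vertex it is generically additive. So it extends to an element of $\Lambda$, with inverse $\lambda_{a',a}$.

Conversely, let $\varphi\in\Lambda$, with $B$ as above, and let $a,x$ be independent and generic over $B$. Then $\partial(\varphi x)=\partial x$ and
$$d(\varphi a,\varphi x)=\partial(\varphi(x-a))=d(a,x).$$
Hence $\varphi=\lambda_{a,\varphi a}$. So $\Lambda$ is a group, and it contains $-1$. It is infinite: for fixed $a$, the map $\lambda=\lambda_{a,a'}$ determines $a'$ as the third vertex of $(o,\lambda x,a')$, where $x$ is generic.

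We claim that if $v,v'$ are generic over $B$, with $\partial v=\partial v'=d$ and $v-v'\notin\acl(Bd)$, then $v-v'$ is generic over $B$ and $\partial(v-v')=d$. Take $x$ generic over $Bvv'$. Both $x_1=x+v'$ and $x_2=x+v$ lie on the line $(xd)=(x_1d)$, and $x_2\notin\acl(Bdx_1)$. So $x_1,x_2$ determine this line, and hence $d$. Therefore $\rk(x_1x_2/B)=3+2+1$, and the claim follows.

Let $\lambda\ne\mu$ be in $\Lambda$, let $B$ serve for both, and take $v$ generic over $B$, with $d=\partial v$. Suppose $\lambda v-\mu v\in\acl(Bd)$, and let $v'$ be a copy of $v$ over $Bd$. Then $\lambda$ and $\mu$ agree at $v-v'$, which is generic over $B$ by the claim. By the second paragraph $\lambda=\mu$, a contradiction. So the claim applies to $\lambda v$ and $\mu v$, and $\lambda-\mu\in\Lambda$. Thus $F$ is a division ring.

The relation $w=\lambda_{a,a'}v$ is type-definable in $a,a',v,w$, so each $Fv$ is type-definable. An element $\lambda\in\Lambda$ is determined by $(x,\lambda x)$, for $x$ generic over any given set, and $\lambda x$ lies on the line $(ox)$. So $Fv$ has rank $1$ for $v\ne0$, and $\dim_FV=3$. Fix a basis $v_1,v_2,v_3$. The maps $\sum_i\lambda_iv_i\mapsto\lambda_jv_1$ have type-definable graphs and a definable domain, so they are definable. Hence $Fv_1$ is definable. Identifying it with $F$, we see in the same way that scalar multiplication is definable. By Fact~\ref{facts}(5), $F$ is commutative.
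\end{proof}

\begin{theorem}\label{main}
Let $G$ be an infinite non-abelian definably simple group of SU-rank at most $3$, definable in a saturated model of a supersimple theory. Suppose that $G$ has unbounded exponent, or that every infinite definable subgroup of $G$ has an infinite abelian subgroup. Then $G$ has rank $3$, and is definably isomorphic to $\PSL_2(F)$ for a definable field $F$ of rank $1$.
\end{theorem}
\begin{proof}
The group $\Delta\cup\Omega$ acts on $\Omega$ by conjugation, and $d(x^\gamma,y^\gamma)=d(x,y)^\gamma$ for $x,y$ independent and generic over $\gamma$. So $(x-y+z)^\gamma=x^\gamma-y^\gamma+z^\gamma$ generically. Hence $v\mapsto(v+x)^\gamma-x^\gamma$ does not depend on the generic element $x$ and is generically additive. It defines an automorphism $\bar\gamma$ of $V$, and this gives a definable action, with $\partial(\bar\gamma v)=(\partial v)^\gamma$ for generic $v$.

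By this formula the action normalises $F$. It is faithful by Lemma~\ref{escape}(1), since $\partial v$ is generic in its class over $\gamma$. A field of rank $1$ has no definable subfield of degree $2$, so the elements of $I$ act $F$-linearly. They generate a group containing $G$. Thus $G$ embeds definably in $\mathrm{GL}_3(F)$, where each generic element of $G$ is conjugate to its inverse.

The set $Y=\{g\in G:\tr g=\tr g^{-1}\}$ is relatively Zariski closed and contains all generic elements. By noetherianity $\bigcap_{g\in G}gY$ is a finite intersection, hence non-empty. So $Y=G$, and the Zariski closure $\mathbf G$ of $G$ does not contain $\mathrm{SL}_3$.

By definable simplicity, $\mathbf G$ is connected and not soluble. A connected non-soluble algebraic subgroup of $\mathrm{GL}_3$ which does not contain $\mathrm{SL}_3$ has semisimple quotient of type $A_1$. As $F$ is perfect, the adjoint semisimple quotient of $\mathbf G$ is an $F$-form of $\PGL_2$. Such forms correspond to quaternion algebras, so it is split by Fact~\ref{facts}(5). The resulting definable homomorphism $G\to\PGL_2(F)$ is non-trivial, hence injective. Both groups have rank $3$, so the image has finite index and contains the infinite simple group $\PSL_2(F)$. This subgroup is definable and normal, so it is the whole image.
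\end{proof}

\begin{corollary}\label{structure}
Let $K$ be a definable group of rank at most $3$, all of whose infinite definable sections have infinite abelian subgroups. Either $K$ is soluble-by-finite, or it has rank $3$, its FC-centre $E$ is finite, and $K/E$ has a definable subgroup of finite index isomorphic to $\PSL_2(F)$ for a definable field $F$.
\end{corollary}
\begin{proof}
By induction on the rank, we may assume that no definable subgroup of finite index has an infinite definable normal subgroup of infinite index. If $E$ has finite index, $K$ is soluble-by-finite. Otherwise $E$ is finite, and after dividing by it we have $E=1$. Then no subgroup of finite index has a non-trivial finite normal subgroup. It suffices to show that $K^0$ has finite index, for it is then definably simple and non-abelian.

Let $X\subseteq K^0$ be the union of $\{1\}$, a non-trivial class of $K$, and its inverse. Choose $m$ such that the set $X^m$ of products has maximal rank. By Fact~\ref{facts}(2), $X^m$ contains a generic element of a coset of a definable subgroup $H$ of this rank. By Fact~\ref{facts}(3) and compactness, some $X^{m'}$ contains a definable subgroup of finite index of $H$. By maximality, $H$ is commensurable with all its conjugates. As it is infinite, it has finite index by Fact~\ref{facts}(1), and so has $K^0$.
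\end{proof}

In a {\em measurable} structure \cite{MS}, every non-empty definable set has a dimension and a positive measure, which vary definably, are finitely additive and satisfy Fubini's theorem. These extend to imaginaries and to elementary extensions. The theory is supersimple, and SU-rank is bounded by dimension \cite{MS,EM}.

\begin{corollary}\label{measurable}
An infinite non-abelian definably simple measurable group of dimension, or of SU-rank, at most $3$ is $\PSL_2(F)$ for a definable field $F$. A measurable group of dimension, or of SU-rank, at most $2$ is soluble-by-finite.
\end{corollary}
\begin{proof}
It suffices to find an infinite abelian subgroup in every infinite measurable group $K$. In rank $1$ this follows from the theorem of Elwes and Ryten \cite{ER}; we give the counting argument in any rank. Pass to an infinite definable subgroup of least rank, so that every centraliser is finite or of finite index. An infinite FC-group has an infinite abelian subgroup, so suppose that the FC-centre is finite, and divide by it.

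Now all non-trivial elements have finite centralisers, of bounded order by compactness. A class with centralisers of order $m$ has relative measure $1/m$. So there are finitely many non-trivial classes, and their centraliser orders satisfy $\sum_i1/m_i=1$. By Lemma~\ref{inverted} there is no involution. Hence every $m_i$ is odd, and no non-trivial class is its own inverse. Pairing each class with its inverse writes $1$ as a fraction with even numerator and odd denominator, which is impossible.
\end{proof}

For arbitrary supersimple groups we have not removed hypothesis (R). A definably simple group of rank at most $3$ which escapes Theorem~\ref{main} would have finite exponent, and would contain an infinite definable subgroup all of whose abelian subgroups are finite. We do not know whether a supersimple group of this kind exists, even in rank~$1$.

\end{document}
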